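\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the $L^q$-spectrum formula for planar non-conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Falconer, Fraser and Lee on the $L^q$-spectrum of Bernoulli measures on planar attractors of $C^{1+\alpha}$ maps with dominated triangular Jacobians. The unit square is cut into equal vertical strips before the maps are applied. This splits the measure into pieces whose masses are known exactly and whose diameters and areas can be read off from the Jacobian. One double count then gives every case of the theorem, with or without separation.
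\end{abstract}

\section{Introduction}

Triangular maps form one of the few classes of nonlinear, non-conformal iterated function systems (IFSs) whose dimension theory is tractable. Falconer \cite{F94} studied non-conformal repellers through subadditive pressure and bounded distortion, and Manning and Simon \cite{MS} examined this pressure for triangular maps. More recently Jurga and Lee \cite{JL} and B\'ar\'any and K\"aenm\"aki \cite{BK} obtained dimension formulae for measures and attractors in the planar triangular setting.

For $L^q$-spectra, Feng and Wang \cite{FW} treated diagonal self-affine measures in the plane. Fraser \cite{Fr} allowed reflections and quarter turns, using a modified singular value function, and Kolossv\'ary \cite{K} dealt with diagonal sponges in higher dimensions. Falconer, Fraser and Lee \cite{FFL} carried Fraser's method over to nonlinear triangular systems. The purpose of this paper is to prove their main theorem more simply.

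We first fix the setting. Throughout, $X=[0,1]^2$ and $U=(0,1)^2$.

\begin{defn}[Nonlinear attractor and measure]
Let $\I$ be a finite set with at least two elements. For $i\in\I$ let $S_i:X\to X$ be a contraction of the form
\[
S_i(x,y)=(f_i(x),g_i(x,y)),
\]
where $f_i$ and $g_i$ have $\alpha$-H\"older first derivatives, $0<\alpha\le1$. Let $(p_i)_{i\in\I}$ be a probability vector with positive entries. The \emph{nonlinear attractor} and \emph{nonlinear measure} are the non-empty compact set $F$ and the Borel probability measure $\mu$ determined by
\[
F=\bigcup_{i\in\I}S_i(F),\qquad \mu=\sum_{i\in\I}p_i\,\mu\circ S_i^{-1},
\]
see \cite{H}. We write $\nu$ for the projection of $\mu$ to the $x$-axis.
\end{defn}

\begin{defn}[$L^q$-spectrum]
Let $m$ be a compactly supported finite Borel measure on $\R^N$ and let $q\ge0$. Put
\[
\D^q_\delta(m)=\sum_Q m(Q)^q,
\]
summed over the closed cubes $Q$ of the $\delta$-mesh. Here and below $0^0=0$, so null sets never contribute. The upper and lower limits of $\log\D^q_\delta(m)/(-\log\delta)$ as $\delta\to0$ are denoted by $\overline\tau_m(q)$ and $\underline\tau_m(q)$. When they agree we write $\tau_m(q)$, the \emph{$L^q$-spectrum} of $m$.
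\end{defn}

\begin{defn}[Rectangular open set condition]
The \emph{ROSC} holds if $S_i(U)\subseteq U$ for all $i$ and $S_i(U)\cap S_j(U)=\emptyset$ for $i\ne j$.
\end{defn}

In outline, the result is as follows. The full statement, which includes bounds valid without separation, is Theorem \ref{main}.

\begin{thm}[Falconer, Fraser and Lee]
Suppose that the maps contract more strongly vertically than horizontally and that the ROSC holds. Then for every $q\ge0$ the spectrum $\tau_\mu(q)$ exists, and is the root $\gamma(q)$ of a pressure equation built from the $p_i$, the singular values of the Jacobians and $\tau_\nu(q)$.
\end{thm}

The proof in \cite{FFL} pulls the $\delta$-mesh back through each nonlinear cylinder map. The resulting intervals are irregular, so they are merged at the ends and compared with two auxiliary meshes. Overlaps are then bounded by inscribing triangles in the curved cylinders, and sums over stoppings are estimated separately on the two sides of $\gamma(q)$ by arguments from \cite{Fr}.

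We instead push a regular partition forward, splitting $\mu$ into pieces of diameter about $\delta$. The $q$th powers of their masses add up exactly to a weighted sum of moment sums of $\nu$. The curved shapes of the pieces play no part, since only their diameters and areas are used. Both the pull-back and the triangles disappear, and all the inequalities of the theorem come from one counting lemma. The two stopping estimates are replaced by a single short one at $\gamma(q)$ itself.

The ingredients have precedents. Approximate squares go back to Bedford \cite{B} and McMullen \cite{M}. The closest earlier argument is that of Feng and Wang \cite{FW}, who subdivide rectangles in this way in the diagonal affine case, and strips of curved cylinders are used for local dimensions in \cite{JL}. Lemma \ref{count} is a version, for sums of measures, of the covering comparison of Peres and Solomyak \cite{PS}, combined with the volume argument of \cite{H}. The pressure, the stopping and the estimates in Lemma \ref{dist} are as in \cite{FFL}, and Lemma \ref{press} is a standard Gibbs-type estimate. All three lemmas are proved in full. The only result we quote from fractal geometry is the existence of $\tau_\nu$, which is needed to state the theorem and is also quoted in \cite{FFL}.

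Section 2 illustrates the method. Section 3 defines $\gamma$ and states the theorem, and Section 4 proves it.

\section{An example}

The maps
\begin{gather*}
S_1(x,y)=\Big(\frac x2,\ \frac y4+\frac{x^2}8\Big),\qquad
S_2(x,y)=\Big(\frac x2,\ \frac y4+\frac{x^2}8+\frac12\Big),\\
S_3(x,y)=\Big(\frac{x+1}2,\ \frac y4+\frac{x^2}4\Big)
\end{gather*}
satisfy the ROSC. Cut $X$ into $2^k$ equal vertical strips $J\times[0,1]$ and apply all $k$-fold compositions. Each image is curved, but has area $16^{-k}$ and diameter comparable to $4^{-k}$. The image of $J\times[0,1]$ under $S_{i_1}\circ\dots\circ S_{i_k}$ carries a piece of $\mu$ of mass $p_{i_1}\cdots p_{i_k}\nu(J)$. Since $\nu$ is the binomial measure with weights $p_1+p_2$ and $p_3$, the $q$th powers of these masses add up to $\Lambda(q)^k$, where
\[
\Lambda(q)=(p_1^q+p_2^q+p_3^q)\big((p_1+p_2)^q+p_3^q\big).
\]
Lemma \ref{count} below says that such pieces may be used in place of mesh squares, so $\tau_\mu(q)=\log\Lambda(q)/\log4$. The general proof is this calculation, with the number of strips allowed to depend on the composition.

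\section{Singular values and pressure}

Subscripts $x$ and $y$ denote partial derivatives. The following hypothesis is in force from now on.

\begin{defn}[Domination]
The IFS is \emph{dominated} if
\[
0<|g_{i,y}(x,y)|<|f_i'(x)|\qquad\text{for all }i\in\I\text{ and }(x,y)\in X.
\]
\end{defn}

This is implied by the condition $\inf f_i'>\sup g_{i,y}\ge\inf g_{i,y}>0$ assumed in \cite{FFL}. Let $c<1$ be a common Lipschitz constant for the $S_i$. By compactness there are $d>0$ and $\eta<1$ such that, at every point,
\begin{equation}\label{dom}
d\le|g_{i,y}|\le\eta|f_i'|\le|f_i'|\le c.
\end{equation}

Fix $q\ge0$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the IFS, the $p_i$ and $q$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Any further dependence is shown by a subscript.

For a word $w=i_1\dots i_k$ of length $|w|=k$ put $p_w=p_{i_1}\cdots p_{i_k}$ and $S_w=S_{i_1}\circ\dots\circ S_{i_k}=(f_w,g_w)$. The empty word gives $p_w=1$ and the identity map. At $z=(x,y)$ the Jacobian $D_zS_w$ is lower triangular, with diagonal entries
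\begin{equation}\label{chain}
f_w'(x)=\prod_{j=1}^kf_{i_j}'(f_{i_{j+1}\dots i_k}(x)),\qquad
g_{w,y}(z)=\prod_{j=1}^kg_{i_j,y}(S_{i_{j+1}\dots i_k}(z)).
\end{equation}
Set $a_w=|f_w'(0)|$ and $b_w=|g_{w,y}(0,0)|$. By \eqref{dom},
\begin{equation}\label{ab}
d^{|w|}\le b_w\le a_w\le c^{|w|}.
\end{equation}
Let $\alpha_1\ge\alpha_2$ denote the singular values of a $2\times2$ matrix.

\begin{lem}\label{dist}
For all words $v,w$ and all $z=(x,y)\in X$:

{\rm(a)} $|f_w'(x)|\asymp a_w$ and $|g_{w,y}(z)|\asymp b_w$, and so $a_{vw}\asymp a_va_w$ and $b_{vw}\asymp b_vb_w$;

{\rm(b)} $|g_{w,x}(z)|\lesssim a_w$;

{\rm(c)} $\alpha_1(D_zS_w)\asymp a_w$ and $\alpha_2(D_zS_w)\asymp b_w$.
\end{lem}

\begin{proof}
(a) By \eqref{dom} the functions $\log|f_i'|$ and $\log|g_{i,y}|$ are $\alpha$-H\"older. Moving $z$ to the origin moves the argument of the $j$th factor in \eqref{chain} by at most $2c^{k-j}$. So the logarithm of the modulus of either product changes by $\lesssim\sum_jc^{\alpha(k-j)}\lesssim1$. The claims about $vw$ follow by the chain rule.

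(b) Let $\sigma_w=\sup_X|g_{w,x}/f_w'|$. The chain rule gives
\[
\frac{g_{iw,x}}{f_{iw}'}=\frac{g_{i,x}}{f_i'}\circ S_w+\Big(\frac{g_{i,y}}{f_i'}\circ S_w\Big)\frac{g_{w,x}}{f_w'},
\]
so $\sigma_{iw}\le\sigma_i+\eta\sigma_w$. By induction $\sigma_w\le\max_i\sigma_i/(1-\eta)$, and (a) finishes the proof.

(c) The norm $\alpha_1$ is comparable to the largest modulus of an entry, hence to $a_w$. Also $\alpha_1\alpha_2=|\det D_zS_w|\asymp a_wb_w$.
\end{proof}

The projection satisfies $\nu=\sum_ip_i\,\nu\circ f_i^{-1}$. If a probability measure satisfies such an equation for finitely many $C^{1+\alpha}$ contractions of $\R$ with derivatives bounded away from $0$, then its $L^q$-spectrum exists, whatever the overlaps. This is due to Peres and Solomyak \cite{PS} for $q>0$, and to Falconer \cite{F89} for $q=0$, where it is the box dimension of the support. It applies here on extending each $f_i$ affinely beyond $[0,1]$. We write $\beta=\tau_\nu(q)$.

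As in \cite{FFL}, for $s\in\R$ and $z\in X$ define
\begin{gather*}
\psi_z^{s,q}(w)=p_w^q\,\alpha_1(D_zS_w)^{\beta}\,\alpha_2(D_zS_w)^{s-\beta},\\
P(s,q)=\lim_{k\to\infty}\Big(\sum_{|w|=k}\psi_z^{s,q}(w)\Big)^{1/k}.
\end{gather*}
By Lemma \ref{dist}(c), neither the existence nor the value of this limit is affected if $\psi_z^{s,q}(w)$ is replaced by
\[
\phi_s(w)=p_w^q\,(a_w/b_w)^\beta\,b_w^s .
\]
In particular $z$ is irrelevant. A \emph{cut set} is a finite set of words containing exactly one prefix of each infinite sequence over $\I$.

\begin{lem}\label{press}
The limit $P(s,q)$ exists, and equals $1$ for exactly one real number $s=\gamma=\gamma(q)$. Uniformly over all cut sets $W$,
\[
\sum_{w\in W}\phi_\gamma(w)\asymp1 .
\]
\end{lem}

\begin{proof}
Let $\Phi_k=\sum_{|w|=k}\phi_s(w)$. By Lemma \ref{dist}(a), $\phi_s(vw)\asymp_s\phi_s(v)\phi_s(w)$. So for some $C=C(s)\ge1$ the sequence $C\Phi_k$ is submultiplicative and $\Phi_k/C$ is supermultiplicative. By Fekete's lemma $P(s,q)$ exists and equals both $\inf_k(C\Phi_k)^{1/k}$ and $\sup_k(\Phi_k/C)^{1/k}$. Thus $0<P(s,q)<\infty$ and $\Phi_k\asymp_sP(s,q)^k$.

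By \eqref{ab}, $d^tP(s,q)\le P(s+t,q)\le c^tP(s,q)$ for $t\ge0$. Hence $P(\cdot,q)$ decreases continuously and strictly from $\infty$ to $0$, which determines $\gamma$.

Now take $s=\gamma$, so that $\Phi_k\asymp1$ for all $k\ge0$, and let $n$ exceed the length of every word in $W$. Each word of length $n$ is uniquely of the form $wv$ with $w\in W$, so
\[
1\asymp\Phi_n\asymp\sum_{w\in W}\phi_\gamma(w)\,\Phi_{n-|w|}\asymp\sum_{w\in W}\phi_\gamma(w).\qedhere
\]
\end{proof}

Here is the main theorem of \cite{FFL} in full.

\begin{thm}\label{main}
Let $\mu$ be the nonlinear measure of a dominated IFS.

{\rm(1)} If $0\le q\le1$ then $\overline\tau_\mu(q)\le\gamma(q)$.

{\rm(2)} If $q\ge1$ then $\underline\tau_\mu(q)\ge\gamma(q)$.

{\rm(3)} If the ROSC holds then $\tau_\mu(q)=\gamma(q)$ for every $q\ge0$.
\end{thm}

Since $F$ is the support of $\mu$, the case $q=0$ describes its box dimension.

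\begin{cor}
The attractor of a dominated IFS satisfies $\overline{\dim}_BF\le\gamma(0)$. Under the ROSC, $\dim_BF$ exists and equals $\gamma(0)$.
\end{cor}

\section{Computing the $L^q$-spectrum}

The next lemma says when the pieces of a measure can stand in for mesh cubes. We write $\|m\|$ for total mass.

\begin{lem}\label{count}
Let $N\in\{1,2\}$, $K\ge1$ and $\delta>0$. Let $m=\sum_jm_j$ be a finite sum of finite Borel measures on $\R^N$, where $m_j$ vanishes outside a set $E_j$ of diameter at most $K\delta$. Put $T=\sum_j\|m_j\|^q$. Then
\[
\D^q_\delta(m)\lesssim_KT\quad\text{if }q\le1,\qquad\qquad
\D^q_\delta(m)\gtrsim_KT\quad\text{if }q\ge1.
\]
If the $E_j$ contain pairwise disjoint open sets, each of Lebesgue measure at least $\delta^N/K$, then $\D^q_\delta(m)\asymp_KT$ for every $q\ge0$.
\end{lem}

\begin{proof}
For non-negative numbers $t_l$, the quantity $(\sum_lt_l)^q$ is at most $\sum_lt_l^q$ if $q\le1$, and at least $\sum_lt_l^q$ if $q\ge1$. If boundedly many $t_l$ are non-zero then the two are comparable, since both are comparable to $\max_lt_l^q$. We apply this to the rows and then the columns of the array $m_j(Q)$, where $Q$ runs over the $\delta$-mesh.

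Each $E_j$ meets boundedly many cubes, and $\|m_j\|\le\sum_Qm_j(Q)\le2^N\|m_j\|$. Therefore
\[
\sum_j\sum_Qm_j(Q)^q\asymp_KT .
\]
For fixed $Q$ we have $\sum_jm_j(Q)=m(Q)$, which gives the first two inequalities. Finally, all the $E_j$ that meet $Q$ lie in one cube of side $(2K+1)\delta$. Under the extra hypothesis there are at most $K(2K+1)^N$ of them, so $\sum_jm_j(Q)^q\asymp_Km(Q)^q$.
\end{proof}

Let $\J_n$ be a partition of $[0,1]$ into $n$ intervals of length $1/n$, and let $M_n=\sum_{J\in\J_n}\nu(J)^q$. Lemma \ref{count}, applied to $\nu=\sum_J\nu|_J$, gives $M_n\asymp\D^q_{1/n}(\nu)$. So, by the definition of $\beta$, for every $\varepsilon>0$,
\begin{equation}\label{proj}
n^{\beta-\varepsilon}\lesssim_\varepsilon M_n\lesssim_\varepsilon n^{\beta+\varepsilon}\qquad(n\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\delta<1$. Let $W$ consist of the words $w$ that satisfy $b_w\le\delta$ and have no proper prefix with this property. By \eqref{ab} this is a cut set. If $w=vi\in W$ with $i\in\I$, then $b_v>\delta$ and $b_w\asymp b_v$. Setting $n_w=\lceil a_w/b_w\rceil$ and using $b_w\le a_w\le1$, we obtain
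\begin{equation}\label{stop}
b_w\asymp\delta,\qquad n_w\asymp a_w/b_w,\qquad 1\le n_w\lesssim\delta^{-1}\qquad(w\in W).
\end{equation}

\emph{The pieces.} For $w\in W$ and $J\in\J_{n_w}$ put
\[
R_J=J\times[0,1],\qquad m_{w,J}=p_w\,(\mu|_{R_J})\circ S_w^{-1}.
\]
This measure vanishes outside $S_w(R_J)$ and has mass $p_w\nu(J)$. Iterating the equation that defines $\mu$ gives
\[
\mu=\sum_{w\in W}p_w\,\mu\circ S_w^{-1}=\sum_{w\in W}\ \sum_{J\in\J_{n_w}}m_{w,J}.
\]

\emph{Their size.} By Lemma \ref{dist}, $|\partial_xS_w|\lesssim a_w$ and $|\partial_yS_w|\asymp b_w$. Hence
\[
\operatorname{diam}S_w(R_J)\lesssim a_w/n_w+b_w\lesssim\delta .
\]
The map $S_w$ is injective, because $f_w$ and each $g_w(x,\cdot)$ are strictly monotone, and $|\det D_zS_w|\asymp a_wb_w$. So $S_w(\operatorname{int}R_J)$ is open, and by change of variables
\[
\operatorname{area}S_w(\operatorname{int}R_J)\asymp a_wb_w/n_w\asymp\delta^2 .
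\]
Under the ROSC these open sets are pairwise disjoint. For a fixed $w$ this follows from injectivity. Two different words of $W$ begin with $ui$ and $uj$ for some word $u$ and letters $i\ne j$, so their open sets lie in the disjoint sets $S_u(S_i(U))$ and $S_u(S_j(U))$.

\emph{Their masses.} The sum of the $q$th powers of the masses is exactly
\[
T_\delta=\sum_{w\in W}p_w^q\,M_{n_w}.
\]
By \eqref{stop} and Lemma \ref{press},
\[
\sum_{w\in W}p_w^q\,n_w^\beta\asymp\sum_{w\in W}\phi_\gamma(w)\,b_w^{-\gamma}\asymp\delta^{-\gamma}.
\]
Since $n_w\lesssim\delta^{-1}$, it follows from \eqref{proj} that $\delta^{-\gamma+\varepsilon}\lesssim_\varepsilon T_\delta\lesssim_\varepsilon\delta^{-\gamma-\varepsilon}$ for every $\varepsilon>0$. That is,
\[
\lim_{\delta\to0}\frac{\log T_\delta}{-\log\delta}=\gamma(q).
\]

Lemma \ref{count} applies to the pieces $m_{w,J}$ with a constant $K$ independent of $\delta$. It gives $\D^q_\delta(\mu)\lesssim T_\delta$ for $q\le1$, $\D^q_\delta(\mu)\gtrsim T_\delta$ for $q\ge1$, and $\D^q_\delta(\mu)\asymp T_\delta$ for all $q\ge0$ under the ROSC. These yield (1), (2) and (3) respectively.
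\end{proof}

The loss of $\varepsilon$ comes only from \eqref{proj}. So if the ROSC holds and $\D^q_\delta(\nu)\asymp\delta^{-\beta}$ for $0<\delta\le1$, as in the example of Section 2, then the same proof gives the sharper estimate $\D^q_\delta(\mu)\asymp\delta^{-\gamma(q)}$.

\end{document}
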